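\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bmm}{\mathbf m}
\begin{document}

\title{Global density wave boundary in a rotating optical lattice: a tricritical flux and the limits of the Hofstadter formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Gutzwiller theory of the extended Bose--Hubbard model, the density wave in a rotating lattice becomes linearly unstable at a hopping fixed by the edge of the Hofstadter butterfly. We ask whether this instability is the phase boundary, and minimize over all product states with no restriction on amplitude, period or occupation. For weak flux and small $V/U$ we prove that the answer is decided by a tricritical flux, which we find in closed form. Above it the Hofstadter formula is exact and a supersolid appears continuously. Below it a condensate droplet destroys the density wave earlier. For hard-core bosons an arbitrarily weak flux therefore opens a supersolid. We also prove that, for every flux strictly between $1/4$ and $1/2$, the formula fails near the lower foot of the first lobe.
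\end{abstract}
\maketitle

\section{Introduction}

Bosons in a deep optical lattice realize the Bose--Hubbard model \cite{Jaksch}, and rotation threads each plaquette with an artificial flux $\nu$. A nearest neighbour repulsion $V$, added to the on-site repulsion $U$, produces checkerboard density wave (DW) insulators. When such a crystal acquires a condensate without melting, it becomes a supersolid.

Sachdeva, Johri and Ghosh \cite{SJG} expanded the Gutzwiller energy to second order about the DW. They found that it becomes unstable at a hopping $t_H$ inversely proportional to the upper edge of the Hofstadter spectrum, and identified $t_H$ with the phase boundary. The same threshold follows from mean field decoupling \cite{Iskin}. It has been refined by a strong coupling expansion \cite{SG} and compared with numerical Gutzwiller and cluster calculations at $\nu=1/2$ \cite{Suthar}.

Expansions about the DW cannot see a competing state at finite distance, and such states matter. Without flux, hard-core bosons jump from the DW to a uniform superfluid \cite{MT,Kimura}. Numerical minimization gives a first order transition on the hole side of the soft-core lobe as well \cite{KPS,Kimura}. Global minimizers of the Gutzwiller functional were recently determined rigorously for $V=0$ and $\nu=0$ \cite{FLPP}. That proof rests on a homogeneous single-site problem and on positivity, and both are lost in a flux. We know of no global determination of the DW boundary in a uniform flux.

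In this paper we give one for weak flux and small $V/U$. Let the DW have occupations $n$ and $n-1$, and let $a$ and $b=4V-a$ be the distances of the chemical potential from the lower and upper feet of its lobe. We show that $t_H$ is the true Gutzwiller boundary above the flux
\begin{equation}\label{nuc}
\nu_c=\frac{(b-a)\,[(n+1)a-(n-1)b]}{2\pi n\,UV},
\end{equation}
and is not the boundary below it. The threshold is asymptotically sharp as $\nu$ and $V/U$ tend to zero. At strong flux we find a second mechanism of failure, a condensate supported on combs.

The main tool is a lattice form of Bogomolny's inequality \cite{Bog} whose errors are quartic in the order parameter. The continuum identity is classical, and so is the picture of vortices with DW cores \cite{Wu,LAA}. We also adapt an extension argument of Hardt, Kinderlehrer and Lin \cite{HKL}.

\section{Theoretical Framework}

Take a rational flux $\nu=p/q\in(0,1/2]$ and an $L\times L$ torus with $L$ a multiple of $4q$. Put $\Phi=2\pi\nu$ and define
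\[
(S_1\psi)(x,y)=\psi(x+1,y),\qquad (S_2\psi)(x,y)=e^{i\Phi x}\psi(x,y+1),
\]
so that $S_1S_2=e^{i\Phi}S_2S_1$. The Harper operator is $T=S_1+S_1^\dagger+S_2+S_2^\dagger$, and
\[
\hat H=-t\sum_{i,j}T_{ij}\hat a_i^\dagger\hat a_j+\frac U2\sum_i\hat n_i(\hat n_i-1)+V\sum_{\langle ij\rangle}\hat n_i\hat n_j-\mu\sum_i\hat n_i .
\]
On these tori the largest eigenvalue of $T$ is the Hofstadter edge $\varepsilon=\varepsilon(\nu)$, and it has a periodic eigenvector \cite{BZ}. At weak flux \cite{HS},
\begin{equation}\label{edge}
\varepsilon=4-\Phi+o(\Phi).
\end{equation}

Let $U>4V>0$, $a=\mu-(n-1)(U+4V)>0$ and $b=4V-a>0$. Write $\hat k=\hat n-n+1$. For a product state set $k_i=\langle\hat k_i\rangle$, $s_i=\frac12\langle\hat k_i(\hat k_i-1)\rangle\ge0$ and $\phi_i=\langle\hat a_i\rangle$. Its energy relative to the DW is
\begin{equation}\label{E}
E_t=\sum_{\langle ij\rangle}F(k_i,k_j)+U\sum_is_i-t\langle\phi,T\phi\rangle,\qquad
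F(k,k')=\frac a4(1-k)(1-k')+\frac b4kk' .
\end{equation}
We allow $U=\infty$, which means $\hat k\in\{0,1\}$. A \emph{ground state} is a minimizer of $E_t$ over all product states. One exists because $Us_i$ confines the occupations.

At $t=0$, a bond with integer values $k,k'$ has energy
\[
\tfrac14(k+k'-1)[2V(k+k')-a]+\tfrac18(U-4V)[k(k-1)+k'(k'-1)]\ge0 .
\]
Hence $E_0\ge0$. Since $E_t$ is affine in $t$, the DW is a ground state on an interval $0\le t\le t_*$. The endpoint $t_*$ is the phase boundary.

The second order energy of Ref.~\cite{SJG} is $\|\phi_A\|^2/\chi_A+\|\phi_B\|^2/\chi_B-t\langle\phi,T\phi\rangle$, where $A,B$ are the sublattices and
\[
\chi_A=\frac na+M_1,\quad \chi_B=\frac nb+M_0,\qquad M_1=\frac{n+1}{U-a},\quad M_0=\frac{n-1}{U-b}.
\]
The DW is thus locally stable below, and unstable above,
\begin{equation}\label{tH}
t_H=\frac1{\varepsilon\sqrt{\chi_A\chi_B}} .
\end{equation}
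In particular $t_*\le t_H$.

In the rest of this section we set $V=1$, fix $n$ and $\delta\in(0,1)$, and assume $\delta\le a/b\le1/\delta$. Put $\eta=V/U$ and $\Delta=\nu+\eta$. We consider an arbitrary sequence of systems with $\Delta\to0$ and $t/t_H\to1$. The symbol $o(\cdot)$ refers to this sequence. Positive constants $C,c$ depend only on $n$ and $\delta$, never on $L$. Unlabelled norms are $\ell^2$ norms, and $\nabla_\alpha=S_\alpha-1$.

\subsection{Variables from the non rotating hard-core limit}

Let $z_i$ be the probability that $\hat k_i\ge1$. Split $s=s^++s^-$ into the contributions of $\hat k\ge2$ and $\hat k\le-1$, and put
\[
w=(U-a)s^++(U-b)s^-,\qquad M(z)=zM_1+(1-z)M_0 .
\]
For $U=\infty$ all of these vanish.

In terms of the amplitudes $f_k$ of a site, $\phi=\sum_k\sqrt{n+k}\,\bar f_kf_{k+1}$. Applying Cauchy--Schwarz separately to $k\ge1$ and to $k\le-1$ gives
\begin{align}
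|\phi|&\le\sqrt{nz(1-z)}+\sqrt{(n+1)zs^+}+\sqrt{(n-1)(1-z)s^-}\nonumber\\
&\le\sqrt{nz(1-z)}+\sqrt{M(z)w}.\label{phi}
\end{align}
Also $0\le z(1-z)-|f_0f_1|^2\le s$, so
\begin{equation}\label{phi2}
\bigl||\phi|-\sqrt{nz(1-z)}\bigr|\le C\sqrt s .
\end{equation}
Next, $k-z=d^+-d^-$ with $0\le d^\pm\le s^\pm$ and $d^-\le n-1$. Because $\sum_{j\sim i}z_j-a\in[-a,b]$, expanding $F$ yields
\begin{equation}\label{E0}
E_0\ge\sum_{\langle ij\rangle}F(z_i,z_j)+\sum_iw_i-2\|s\|^2 .
\end{equation}

Define $\kappa=\sqrt{a/b}$, $\Gamma=\kappa+1/\kappa$ and $g=\sqrt{ab}/4$, so that $g\Gamma=1$. We trade $z$ for a point of the arc
\[
u^2+\Gamma uv+v^2=1,\qquad u,v\ge0 .
\]
With $\lambda=u+\kappa v$ and $\rho=uv$, the arc equation reads $\lambda(v+\kappa u)=\kappa$. On the two sublattices we set
\[
z_A=u\lambda,\quad 1-z_A=\frac{v\lambda}\kappa,\qquad z_B=\frac{\kappa v}\lambda,\quad 1-z_B=\frac u\lambda .
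\]
Both maps are diffeomorphisms onto $[0,1]$, and the two ends of the arc are the two checkerboards. We have $z(1-z)=\ell\rho$ with $\ell_A=1/\ell_B=\lambda^2/\kappa$. For a bond with $i\in A$ and $j\in B$, substitution gives
\begin{equation}\label{F}
F(z_i,z_j)=g\frac{\lambda_i}{\lambda_j}(\rho_i+\rho_j+h_{ij}),\qquad h_{ij}=-(u_i-u_j)(v_i-v_j).
\end{equation}

Along the arc, $dv=(2u+\Gamma v)\,d\sigma$ and $du=-(\Gamma u+2v)\,d\sigma$ for a regular parameter $\sigma$. Hence $h_{ij}$ is comparable to the squared distance on the arc. Moreover
\[
d\rho=2(u^2-v^2)\,d\sigma,\qquad -du\,dv\ge2\Gamma(u^2+v^2)\,d\sigma^2,\qquad u^2+v^2=1-\Gamma\rho .
\]
It follows that, uniformly as $h_{ij}\to0$,
\begin{equation}\label{geom}
\frac\Gamma2(1+\Gamma\rho_i)(\rho_i-\rho_j)^2\le(1+o(1))\,h_{ij}.
\end{equation}
The ratio of the two sides tends to one near the ends of the arc.

Let $\psi_i$ have modulus $\sqrt{\rho_i}$ and the phase of $\phi_i$ (any phase if $\phi_i=0$). Then $\bmm=(\sqrt{\Gamma+2}\,\psi,\;u-v)$ is a unit vector in $\mathbb R^3$. In the limit $\nu=0$, $U=\infty$, $t=g/n$, the energy of a bond is
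\begin{equation}\label{limit}
g\frac{\lambda_i}{\lambda_j}\bigl(h_{ij}+|\psi_i-\psi_j|^2\bigr),
\end{equation}
which lies between $c|\bmm_i-\bmm_j|^2$ and $C|\bmm_i-\bmm_j|^2$. Every constant $\bmm$ has zero energy, which is the known degeneracy of the hard-core transition \cite{MT,Kimura}. The flux and the finite $U$ compete in lifting it.

\subsection{Ground states vary slowly}

\begin{lemma}\label{slow}
Ground states satisfy
\begin{equation}\label{reg}
\max_is_i\le C\eta^2,\qquad \|s\|\le C\eta^2\|\rho\|,\qquad \max h_{ij}+\|\nabla\psi\|_\infty\to0 .
\end{equation}
\end{lemma}

\noindent\emph{Proof.} Replace the state at site $i$ by the state on $\hat k\in\{0,1\}$ with the same $z_i$ and phase. Minimality and (\ref{phi2}) give
\[
Us_i\le-(d_i^+-d_i^-)\Bigl(\sum_{j\sim i}k_j-a\Bigr)+C\sqrt{s_i}\sum_{j\sim i}|\phi_j| .
\]
Here $1-n\le k_j\le1+s_j$ and $|\phi_j|^2\le C(\rho_j+s_j)$. At a site where $s$ is largest this implies $(U-C)s\le C\sqrt s$, which is the first bound. At every site it then implies $s_i\le C\eta^2\sum_{j\sim i}(\rho_j+s_j)$, which gives the second.

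Suppose the third statement fails on some sequence of bonds. Centre the lattice on these bonds, and choose gauges whose Peierls phases tend to zero on every fixed box. A subsequence converges to a nonconstant field $\bmm$ on $\mathbb Z^2$. Since $Us_i\to0$, this field minimizes the sum of (\ref{limit}) under all finite modifications. We show that no such field exists.

Let $e_R$ be the sum of $|\bmm_i-\bmm_j|^2$ over the bonds in the box $|i|_\infty\le R$. The bonds of its boundary ring contribute at most $\dot e=e_R-e_{R-1}$. Let $\bmm_*$ be a value on the ring, and let $\hat\imath$ be a ring site nearest to the radial projection of $i$. For $1\le l\le R/2$ define, inside the box,
\[
\bmm_i'=\bmm_*+\bigl(1-(R-|i|_\infty)/l\bigr)_+(\bmm_{\hat\imath}-\bmm_*).
\]
On the ring $|\bmm-\bmm_*|^2\le\min(4,8R\dot e)$, and each ring bond is used $O(l)$ times. Therefore
\[
\sum|\bmm'_i-\bmm'_j|^2\le C\bigl[l\dot e+(R/l)\min(1,R\dot e)\bigr].
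\]
Choose $l$ as the allowed value closest to $\sqrt{R/\dot e}$. As $\dot e\le CR$, the right side is then at most $C\sqrt{R\dot e}$.

We return to the sphere as in Ref.~\cite{HKL}. For $|\mathbf p|<1/2$ let $\pi_{\mathbf p}(\mathbf x)=(\mathbf x-\mathbf p)/|\mathbf x-\mathbf p|$. Then $|\pi_{\mathbf p}\mathbf x-\pi_{\mathbf p}\mathbf x'|\le2|\mathbf x-\mathbf x'|/|\mathbf x-\mathbf p|$, and the average of $|\mathbf x-\mathbf p|^{-2}$ over $\mathbf p$ is bounded. So for some $\mathbf p$ the map $\pi_{\mathbf p}$ increases the last sum by a bounded factor. Its restriction to the unit sphere is uniformly bi-Lipschitz. Composing with the inverse of that restriction gives a unit field equal to $\bmm$ on the ring.

Minimality now yields $e_R^2\le CR(e_R-e_{R-1})$. If $e_R$ is ever positive it must diverge, because $\sum1/R$ does. Then eventually $e_R\ge(1+3/R)e_{R-1}$, which contradicts $e_R\le CR^2$. \hfill$\square$

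\subsection{Rotated case: a lattice Bogomolny inequality}

\begin{lemma}\label{bog}
Let $\Psi$ be any fields with $\|\Psi\|_\infty\le C$ and $\|\nabla\Psi\|_\infty\to0$. Put
\[
r=|\Psi|^2,\qquad \cN=\sum_ir_i^2,\qquad Q=\langle\Psi,(\varepsilon-T)\Psi\rangle\ge0,\qquad \cY=Q+\Phi\cN .
\]
Then $\|\nabla\Psi\|_4^4=o(\cY)$, and
\begin{equation}\label{B}
\Gamma\Phi\cN\le Q+\Gamma\sum_{\langle ij\rangle}(1+\Gamma r_i)(r_i-r_j)^2+o(\cY).
\end{equation}
\end{lemma}

The error must not contain $\sum r_i$. Such a term would dominate at small amplitude and shift the threshold.

\medskip\noindent\emph{Proof. Step 1: gradient estimates.} Let $K=4-T=\sum_\alpha\nabla_\alpha^\dagger\nabla_\alpha$, $P=\varepsilon-T$ and $\tau=\tan(\Phi/2)$. Define
\[
G=(P+4\tau)^{-1}=(K+\omega)^{-1},\qquad \omega=4\tau-4+\varepsilon=\Phi(1+o(1)),
\]
where we used (\ref{edge}). Write $\|\cdot\|_p$ also for operator norms on $\ell^p$. The Neumann series gives $\|G\|_2,\|G\|_\infty\le1/\omega$, and $\|\nabla G^{1/2}\|_2\le1$.

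We claim that $\Phi\|\nabla G\|_\infty\to0$. If $|f|\le1$, then $y=\Phi Gf$ is bounded and $Ky=O(\Phi)$. Any local limit of $y$, in gauges chosen as in Lemma~\ref{slow}, is a bounded harmonic function on $\mathbb Z^2$ and hence constant. This proves the claim. The Riesz--Thorin theorem then gives $\|\Phi\nabla G\|_4^4=o(\Phi)$.

Now write $\nabla\Psi=\nabla GP\Psi+4\tau\nabla G\Psi$. The second term tends to zero uniformly, and the fourth power of its $\ell^4$ norm is $o(\Phi\cN)$. So the first term also tends to zero uniformly, and its squared $\ell^2$ norm is at most $Q$. Thus $\|\nabla\Psi\|_4^4=o(\cY)$.

Next consider
\[
I=\mathrm{Re}\langle r\Psi,K\Psi\rangle=\tfrac12\sum_{\langle ij\rangle}\bigl[(r_i+r_j)|\nabla\Psi|_{ij}^2+(r_i-r_j)^2\bigr].
\]
We have $K=P+4-\varepsilon$, $0\le P\le K$ and $\|\nabla(r\Psi)\|^2\le CI$. Cauchy--Schwarz for the form $P$ gives $I\le C\Phi\cN+C\sqrt{QI}$. Hence
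\begin{equation}\label{I}
I\le C\cY .
\end{equation}

\emph{Step 2: an approximate lowering operator.} Put $D_\alpha=(S_\alpha-S_\alpha^\dagger)/2$, $W_\alpha=(S_\alpha+S_\alpha^\dagger)/2$ and $D=D_1-iD_2$. For $j,j'=\pm1$ we have $[S_1^j,S_2^{j'}]=i\tau jj'\{S_1^j,S_2^{j'}\}$. This implies
\begin{gather*}
DD^\dagger=2-W_1^2-W_2^2+\tau\{W_1,W_2\}\le K+2\tau,\\
(P+4\tau)D=DP+Z,\qquad Z=2\tau\bigl(\{D_1,1-W_2\}-i\{D_2,1-W_1\}\bigr).
\end{gather*}
In particular $\|G^{1/2}D\|_2\le1+o(1)$, and $D=GDP+GZ$. Up to $O(\Phi^2)$ in both $\ell^2$ and $\ell^\infty$ operator norm,
\[
Z=4\tau\bigl[(1-W_2)D_1-i(1-W_1)D_2\bigr].
\]

To bound $GZ$ on $\ell^2$, use $1-W_1=\nabla_1^\dagger\nabla_1/2$ and $[S_1,W_2]=2i\tau S_1D_2+O(\tau^2)$. For any $y$ they give
\[
\mathrm{Re}\langle(1-W_1)y,(1-W_2)y\rangle\ge-C\tau\|\nabla_1y\|\bigl(\|\nabla_2y\|+\tau\|y\|\bigr)\ge-C\|(K+\omega)y\|^2 .
\]
Expanding $\|Ky\|^2$ shows that $\|(1-W_\alpha)G\|_2\le C$. Therefore $\|GZ\|_2\le C\Phi$.

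The kernel of $(1-W_\alpha)G$ has a modulus depending only on $i-j$, by magnetic translation invariance. This operator and its adjoint thus have the same $\ell^\infty$ norm, and Step 1 gives $\|GZ\|_\infty\to0$. By interpolation, $\|GZ\|_4=o(\Phi^{1/2})$.

Finally, $\|GDP^{1/2}\|_2^2$ is the spectral radius of $(G^{3/2}DP)(D^\dagger G^{1/2})$. Since $G^{3/2}DP=G^{1/2}(D-GZ)$, both factors have norm at most $1+o(1)$. We have shown that $D\Psi=y_1+y_2$, where $y_1=GDP\Psi$ and $y_2=GZ\Psi$ obey
\begin{equation}\label{y}
\|y_1\|\le(1+o(1))Q^{1/2},\qquad \|y_2\|_4=o(\Phi^{1/2})\,\cN^{1/4}.
\end{equation}

\emph{Step 3: a plaquette identity.} Let $X_\alpha=\bar\Psi S_\alpha\Psi$. At each site $x$,
\[
Y:=X_1(x)\overline{X_1(x+\mathbf e_2)}=e^{i\Phi}X_2(x)\overline{X_2(x+\mathbf e_1)}.
\]
If $\beta$ is the largest $|\nabla\Psi|$ on the plaquette, then $|Y-r^2|\le C(|\Psi|^3\beta+\beta^4)$. By H\"older's inequality and Step 1,
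\[
\sum\mathrm{Im}\bigl[(1-e^{-i\Phi})Y\bigr]=\Phi\cN+o(\cY).
\]

We evaluate the left side a second way. Let $\partial_\alpha f=[f(x+\mathbf e_\alpha)-f(x-\mathbf e_\alpha)]/2$ and $j_\alpha=\mathrm{Im}\,\bar\Psi D_\alpha\Psi$. Summation by parts gives $\sum\mathrm{Im}\,Y=2\sum\mathrm{Im}X_1\,\partial_2\mathrm{Re}X_1$. Here
\[
2\,\mathrm{Re}X_\alpha=r(x)+r(x+\mathbf e_\alpha)-|\nabla_\alpha\Psi|^2,\qquad 2j_\alpha=\mathrm{Im}X_\alpha(x)+\mathrm{Im}X_\alpha(x-\mathbf e_\alpha),
\]
and $\|\mathrm{Im}X_\alpha\|^2\le C\cY$ by (\ref{I}). So $\sum\mathrm{Im}\,Y=2\sum j_1\partial_2r+o(\cY)$. The same holds for $e^{-i\Phi}Y$ with the directions exchanged. Thus
\[
\Phi\cN=2\sum(j_1\partial_2r-j_2\partial_1r)+o(\cY).
\]
Also $\mathrm{Re}\,\bar\Psi D_\alpha\Psi=\partial_\alpha r/2$, up to squares of adjacent gradients. Using (\ref{I}), Step 1 and then (\ref{y}), we obtain
\begin{align*}
\Phi\cN&=\|\partial r\|^2-2\,\mathrm{Re}\sum(\partial_1r+i\partial_2r)\,\bar\Psi D\Psi+o(\cY)\\
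&\le\|\partial r\|^2+2Q^{1/2}\|\Psi\,\partial r\|+o(\cY).
\end{align*}
Multiply by $\Gamma$ and use $2\Gamma Q^{1/2}\|\Psi\partial r\|\le Q+\Gamma^2\|\Psi\partial r\|^2$. Each $(\partial_\alpha r)^2$ is at most the mean of the two adjacent squared bond differences, and $r$ changes by $o(1)$ across a bond. This gives (\ref{B}). \hfill$\square$

\subsection{The energy at the Hofstadter threshold}

We now choose a field $\Psi$ that makes the quadratic part of the energy exact near both checkerboards at once. Define on the arc
\[
\Pi_A=\frac1{4g}+\frac{M(z_A)}{n\ell_A},\qquad \Pi_B=\frac1{4g}+\frac{M(z_B)}{n\ell_B},\qquad \Lambda^2=\ell_A\sqrt{\Pi_A/\Pi_B}.
\]
Set $\phi=\sqrt n\,\Lambda\Psi$ on $A$ and $\phi=\sqrt n\,\Lambda^{-1}\Psi$ on $B$, with $\Lambda>0$ evaluated at the arc point of the site. Let $r,Q,\cN$ be as in Lemma~\ref{bog}, and put
\[
\cG=\sum_{\langle ij\rangle}h_{ij},\qquad \cX=\cG+Q+\Delta\cN .
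\]

\begin{lemma}\label{en}
Product states obeying (\ref{reg}) satisfy
\begin{align}
E_{t_H}&\ge g(\cG+Q)-\pi\nu_c\cN-o(\cX),\label{low}\\
\pi\nu\cN&\le g(\cG+Q/2)+o(\cX).\label{stiff}
\end{align}
\end{lemma}

\noindent\emph{Proof.} By (\ref{phi2}), $|\Psi|=\sqrt\rho\,(1+O(\eta))+O(\sqrt s)$. Hence $\|r-\rho\|\le C\eta\|\rho\|$ and $\|\nabla\Psi\|_\infty\to0$, so Lemma~\ref{bog} applies. Replacing $r$ by $\rho$ in the bond sum of (\ref{B}) costs $o(\cX)$. Then (\ref{geom}) and $g\Gamma=1$ give (\ref{stiff}).

For (\ref{low}), apply Cauchy--Schwarz to (\ref{phi}). On each sublattice, with the corresponding $\ell$ and $\Pi$, this gives $|\phi|^2\le n\ell\,\Pi\,(4g\rho+w)$. Equivalently,
\begin{equation}\label{CS}
4g\rho+w\ge\frac r{\sqrt{\Pi_A\Pi_B}} .
\end{equation}
At both ends of the arc, $\Pi_A\Pi_B=\chi_A\chi_B/n^2$ exactly. Along the arc, substitution gives
\[
\frac{M(z_A)}{\ell_A}+\frac{M(z_B)}{\ell_B}=\kappa M_1+\frac{M_0}\kappa+\rho\,(b-a)\Bigl(\frac{M_1}b-\frac{M_0}a\Bigr).
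\]
Expand in $M=O(\eta)$ and subtract the common end value. The remainder is $O(\eta^2)$ together with its derivative and vanishes at both ends, so it is $O(\eta^2\rho)$. Therefore
\begin{align}
\frac1{\sqrt{\Pi_A\Pi_B}}&=nt_H\varepsilon-\frac{(b-a)(aM_1-bM_0)}{2n}\,\rho+O(\eta^2\rho)\nonumber\\
&=nt_H\varepsilon-\pi\nu_c\rho+O(\eta^2\rho).\label{Pi}
\end{align}

Put $Q_{ij}=|\nabla\Psi|_{ij}^2-(1-\varepsilon/4)(r_i+r_j)$, so that $\sum Q_{ij}=Q$. By (\ref{F}), the sum of $F(z_i,z_j)$ and the hopping energy on a bond is
\[
g\frac{\lambda_i}{\lambda_j}(h_{ij}+\rho_i+\rho_j)+nt_H\frac{\Lambda_i}{\Lambda_j}\Bigl[Q_{ij}-\frac\varepsilon4(r_i+r_j)\Bigr].
\]
Both ratios equal $1+O(\sqrt{h_{ij}})$, and they differ by $O(\eta\sqrt{h_{ij}})$. Also $nt_H\varepsilon=4g+O(\eta)$. Replacing both ratios by one therefore changes the bond energy by at most
\[
C\sqrt{h_{ij}}\,\bigl[h_{ij}+|\nabla\Psi|_{ij}^2+\Delta(\rho_i+\rho_j)+|r_i-\rho_i|+|r_j-\rho_j|\bigr].
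\]
By Cauchy--Schwarz and Lemma~\ref{bog}, these errors sum to $o(\cX)$. With (\ref{E0}) we obtain
\begin{equation}\label{master}
E_{t_H}\ge g\cG+nt_HQ+\sum_i(4g\rho_i+w_i-nt_H\varepsilon r_i)-o(\cX).
\end{equation}
Inserting (\ref{CS}), (\ref{Pi}) and $nt_H=g(1+o(1))$ proves (\ref{low}). \hfill$\square$

\section{Results and discussion}

Equations (\ref{low}) and (\ref{stiff}) show the competition. The flux supplies a quartic repulsion of strength $\pi V\nu$, and virtual occupations outside $\{n-1,n\}$ subtract $\pi V\nu_c$ from it.

\begin{theorem}\label{main}
Fix $n\ge1$ and $\delta\in(0,1)$. There are $c_0,C>0$ such that the following holds for $\delta\le a/b\le1/\delta$, $\nu>0$, $\Delta=\nu+V/U\le c_0$, and every admissible $L$.

(i) If $\nu\ge\nu_c+\delta\Delta$, then $t_*=t_H$. For $t\le t_H$ the two checkerboards are the only ground states. For $t=(1+\xi)t_H$ with $0<\xi\le c_0$, every ground state satisfies
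\[
c_1\le\frac1{L^2}\sum_i|\phi_i|^2\le C\frac\xi\Delta,\qquad
\frac1{L^2}\sum_{\langle ij\rangle}\bigl|1-\langle\hat n_i-\hat n_j\rangle^2\bigr|\le C\frac\xi\Delta,
\]
where $c_1>0$ depends on the couplings but not on $L$.

(ii) If $\nu\le\nu_c-\delta\Delta$, then $t_*\le t_1<t_H$ with $t_1$ independent of $L$. The DW gives way to another state while it is still locally stable.
\end{theorem}

\noindent\emph{Proof.} If no $c_0$ worked, there would be a sequence of counterexamples with $\Delta\to0$ and $\xi\to0$. It is therefore enough to prove the claims far along any such sequence. Set $V=1$.

(i) Take a ground state at $t=(1+\xi)t_H$ with $\xi\ge0$. Lemmas \ref{slow} and \ref{en} apply. Use (\ref{stiff}) on a fraction $1-\delta/2$ of the term $g(\cG+Q)$ in (\ref{low}). This gives
\[
E_{t_H}\ge\tfrac\delta2\,g(\cG+Q)+\pi\bigl[(1-\tfrac\delta2)\nu-\nu_c\bigr]\cN-o(\cX)\ge c\cX .
\]
On the other hand $0\ge E_t\ge E_{t_H}-4\xi t_H\|\phi\|^2$, and $\|\phi\|^2\le CL\sqrt\cN$. Hence $\cX\le C\xi L\sqrt\cN$, so
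\begin{equation}\label{small}
\sqrt\cN\le C\xi L/\Delta,\qquad \cG\le C\xi^2L^2/\Delta .
\end{equation}
For $\xi=0$ this forces $\rho=s=h=0$, which is a checkerboard. Thus $E_{t_H}\ge0$, with equality only for the checkerboards. Since $E_0\ge0$ and $E_t$ is affine in $t$, the same is true for $0<t<t_H$. At $t=0$ it follows from the bond energy displayed after (\ref{E}).

For $\xi>0$ the upper bounds follow from (\ref{small}) and
\[
|1-(k_i-k_j)^2|\le C(\rho_i+\rho_j+h_{ij}+s_i+s_j).
\]
For the lower bound, a small periodic perturbation along the unstable Harper mode has negative energy proportional to $L^2$. Every state obeys $E_t\ge-4t\|\phi\|^2$, so $\|\phi\|^2/L^2$ is bounded below in a ground state.

(ii) We construct a droplet. In the symmetric gauge take $\psi=\gamma e^{-\Phi|x|^2/4}$, cut off smoothly at $|x|\sim1/\nu$, with $\gamma$ small and fixed. Choose the arc point with $\rho=|\psi|^2$ near the end $v=0$. At each site use the levels $k=-1,0,1,2$, with phases $e^{ik\arg\psi}$, the corresponding $z$, and
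\[
\sqrt{s^+}=\frac{\sqrt{(n+1)z}}{U-a}\,\zeta,\qquad \sqrt{s^-}=\frac{\sqrt{(n-1)(1-z)}}{U-b}\,\zeta,\qquad \zeta=4g\sqrt{\frac\rho{n\ell}} .
\]
This state obeys (\ref{reg}). It has $w=M\zeta^2$ and $|\phi|=(1+O(\eta^2))(\sqrt{n\ell\rho}+M\zeta)$. Thus (\ref{CS}) is an equality up to $O(\eta^2\rho)$, and (\ref{E0}) is an equality up to $O(\eta^2\sum\rho)$. These were the only one-sided estimates behind (\ref{low}). Here
\[
\cN=(1+o(1))\,\pi\gamma^4/\Phi,\qquad \eta^2\sum\rho\le C\eta^2\gamma^2/\Phi=o(\Delta\cN),
\]
so (\ref{low}) holds with equality.

The Gaussian lies in the continuum lowest Landau level. Riemann sums and (\ref{edge}) therefore give
\[
\langle\psi,P\psi\rangle=o(1),\qquad \sum_{\langle ij\rangle}(\rho_i-\rho_j)^2=(1+o(1))\pi\gamma^4=(1+o(1))\Phi\cN .
\]
Since $|\Psi-\psi|\le C\eta|\psi|$, we get $Q=o(\Delta\cN)$. The parametrization of the arc near $v=0$ gives $\cG=(\Gamma/2+O(\gamma^2)+o(1))\Phi\cN$. Altogether,
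\[
E_{t_H}=\pi\cN\bigl[\nu(1+O(\gamma^2))-\nu_c+o(\Delta)\bigr].
\]
This is negative if $\gamma$ is small enough in terms of $n$ and $\delta$. The droplet does not depend on $L$, and its energy is still negative at some $t_1<t_H$. \hfill$\square$

\medskip
The tricritical flux (\ref{nuc}) is positive exactly when $(n-1)/(n+1)<a/b<1$. Its largest value is
\[
\max\nu_c=\frac{2V}{\pi n^2U},\qquad\text{attained at}\quad \frac ab=\frac{2n-1}{2n+1}.
\]
For $n=1$ the window is the hole side of the lobe, where first order behaviour is found numerically at zero flux \cite{KPS,Kimura}. A flux of order $V/U$ is enough to make the transition continuous there.

In case (i), and for $\xi\ll\Delta$, the ground state has a condensate of positive density while nearly every bond keeps the density contrast of the DW. This is the sense in which it is a supersolid. For $U=\infty$ we have $\nu_c=0$, so case (i) holds at every sufficiently weak nonzero flux. Hard-core bosons with only nearest neighbour couplings thus acquire a supersolid, over a range of $t/t_H$ of width at least $c\nu$. At $\nu=0$ they have no such range.

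A strong flux does not guarantee the Hofstadter formula either. The next result needs no smallness of $\nu$ or $V/U$.

\begin{theorem}\label{comb}
Fix $n$, $\nu$ and $U>4V$. Uniformly in $L$,
\[
\limsup\frac{t_*^2}{t_H^2}\le\frac{\varepsilon^2}8\Bigl[1+\frac{4V(n\mp1)}{n(U-4V)}\Bigr],
\]
with the upper sign as $a\to0$ and the lower sign as $b\to0$. In particular, let $1/4<\nu<1/2$. Then $t_*<t_H$ near the lower foot of the lobe $n=1$ for every $U>4V$, and near both feet of any given lobe when $V/U$ is small enough.
\end{theorem}

\noindent\emph{Proof.} Call a site heavy if $x$ is even and $y\equiv0\pmod 4$, or if $x$ is odd and $y\equiv2\pmod 4$. No two heavy sites are adjacent. The $L^2$ bonds that touch them form disjoint combs, whose spines are the even rows. Horizontal hopping is real in our gauge, so phases can be chosen to make the hopping energy of every comb bond negative with maximal size.

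Use only the levels $k=0,1$. With $\theta=nt/V\to0$, take $z=\theta^{1/2}$ on heavy sites and $z=\theta^{3/2}$ elsewhere. Recall that $F(z,z')=Vzz'+\frac a4(1-z-z')$. Apart from the last term, a comb bond contributes
\[
V\theta^2-2nt\theta(1+o(1))=-V\theta^2(1+o(1)).
\]
Every other bond joins two light sites and contributes $O(\theta^{5/2})$. Hence
\[
E_t/L^2\le a/2-(1-o(1))\,n^2t^2/V .
\]
As $a\to0$ this gives $t_*^2\le(1+o(1))\,ab/(8n^2)$. Exchanging $z$ and $1-z$ gives the same bound as $b\to0$. The first claim follows because
\[
t_H^2=\frac{ab}{n^2\varepsilon^2(1+aM_1/n)(1+bM_0/n)} .
\]
Boca and Zaharescu \cite[Theorem 3.3]{BZ} proved that, for $1/4\le\nu\le1/2$,
\[
\varepsilon^2\le8-4(1-\cot\pi\nu)\Bigl(1-\sqrt{(1+\cos^24\pi\nu)/2}\Bigr).
\]
The right side is smaller than $8$ in the open interval. \hfill$\square$

\medskip
The comb escapes the flux by leaving half of the bonds almost empty. Theorem~\ref{comb} covers the value $V/U=0.2$ used in Ref.~\cite{SJG}. At $\nu=1/3$, for example, $\varepsilon=1+\sqrt3$ and $t_*<0.97\,t_H$ near the lower foot of the first lobe.

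The failure need not extend over the whole lobe. For $U=\infty$ and $a=b$,
\[
F=\frac V2\bigl[z(1-z)+z'(1-z')+(z+z'-1)^2\bigr].
\]
So $E_t\ge(2V/n-t\varepsilon)\|\phi\|^2$, and $t_*=t_H$ at the tip for every flux.

These results concern the Gutzwiller theory in which the Hofstadter formula was derived. Quantum fluctuations shift the lobes and can favour domain walls \cite{Sengupta}, and we make no claim about the exact quantum ground state. The constant $c_0$ is obtained by compactness and is not evaluated. We also do not determine the geometry of the vortex lattice, or exclude sparse walls between the two checkerboards inside the supersolid.

In summary, for weak flux and small $V/U$ the edge of the Hofstadter butterfly gives the global DW boundary above the flux (\ref{nuc}) and overestimates it below. Between $\nu=1/4$ and $\nu=1/2$ it overestimates the boundary again near the feet specified in Theorem~\ref{comb}. The synthetic flux therefore controls the order of the transition as well as its position.

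\end{document}
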